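\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\mbf}{\mathbf{m}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title[Two Parametrisations of Meromorphic Strata]{Two Parametrisations of Meromorphic Differential Strata}
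\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carasca and Robu on the unirationality of strata of meromorphic differentials in genus $2\le g\le 5$. One construction covers genus $3$, $4$ and $5$, and one polynomial identity covers genus $2$. The resulting range is slightly larger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge 2$ and tuples of positive integers $\mu=(\mu_1,\dots,\mu_n)$ and $\nu=(\nu_1,\dots,\nu_r)$, with sums $|\nu|=s\ge 2$ and $|\mu|=2g-2+s$. We work over $\CC$, abbreviate $P=\sum\mu_ip_i$ and $N=\sum\nu_jq_j$, and study the meromorphic stratum
$$\PP\Omega_g(\mu,\nu)=\left\{\left[C,(p_i)_{i=1}^n,(q_j)_{j=1}^r\right]\in\Mcal_{g,n+r}: P-N\sim K_C\right\}.$$

Many holomorphic strata of small genus are uniruled, by work of Barros \cite{Barros} and Bud \cite{Bud}. The meromorphic case was taken up by Carasca and Robu \cite{CR}, who proved unirationality for $g\le 5$ and small $s$. Their proof uses ten incidence varieties, and for several of them rationality is checked partition by partition. We replace these by two constructions, in which no partitions have to be listed.

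\begin{theorem}\label{main}
Let $e$ be the total number of odd entries of $\mu$ and $\nu$. Every component of $\PP\Omega_g(\mu,\nu)$ is unirational in each of the following cases:
\begin{enumerate}[label=\textup{\textbf{(\alph*)}}]
\item $g+s\le 7$;
\item $g=2$, $s=6$ and $e\le 8$;
\item $g=2$, $s=7$, $e\le 8$, and some entry of $\mu$ or $\nu$ equals $2$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CR}, whose cases are the following.
\begin{itemize}
\item The range $g+s\le 7$, with the restrictions $n\le 8$ for $(g,s)=(4,3)$ and $n\le 9$ for $(g,s)=(5,2)$.
\item Genus $2$ and $s=6$, where either all $\nu_j$ are even, or $n\le 7$ and at most two $\nu_j$ equal $1$. In the first case $e\le|\mu|=8$, and in the second $e\le 6+2$.
\item Genus $2$, $n\le 8$ and $\nu\in\{(2,2,2,1),(4,2,1),(3,2,2),(5,2)\}$. Here $s=7$ and $e\le 7+1$.
\end{itemize}
As observed in \cite{CR}, the case $\mu=(2^5)$, $\nu=(2)$ implies that the moduli space of one-pointed even spin curves of genus $5$ is unirational.

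\medskip
For $g\ge 3$ the proof has three steps.

\smallskip
\textbf{(1)} We place the zeroes on a curve $E$ of genus one, where they satisfy a single relation in $\Pic(E)$. A change of basis in a lattice solves this relation for all $\mu$ at once.

\smallskip
\textbf{(2)} We put $E$ on a rational surface and place the poles on a conic $R$. Finding $C$ then amounts to writing down a polynomial of degree $s\le 4$ with roots of multiplicities $\nu_j$ and at most two prescribed leading coefficients. This is a linear problem for all $\nu$.

\smallskip
\textbf{(3)} We check that the general curve so obtained is smooth, and that the construction can be reversed near it.

\smallskip
In genus $2$ we take norms along the hyperelliptic map. This reduces the problem to extracting a square root modulo a polynomial of degree at most $s-2$.

\begin{remark}
Two ideas are taken from \cite{CR}: cutting out zeroes and poles by auxiliary curves on a rational surface, and separating the spin components by a $2$-torsion class on $E$. Our surfaces are theirs, and so is the configuration of curves for $g=4$, for $g=5$ and for $(g,s)=(3,3)$. No result of \cite{CR} is used. Auxiliary genus one curves with a torsion point occur earlier in \cite{PV}. The change of basis in \textbf{(1)} is used for strata of genus one in \cite[Lemma 4.1]{AA} and \cite[Appendix A]{Devkota}. The norm identity in genus $2$ is a variant of the Pell--Abel equation, see \cite[Section 9]{BC}, and the description of divisors by pairs of polynomials is that of Jacobi and Mumford \cite[Chapter IIIa]{Mumford}.
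\end{remark}

Call a tuple \emph{even} if all its entries are even. Call a component \emph{hyperelliptic} if all its differentials are anti-invariant under a hyperelliptic involution. We quote two facts about strata.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} $\PP\Omega_g(\mu,\nu)$ is a smooth orbifold of pure dimension $2g-3+n+r$ \cite[Theorem 1.1]{BCGGM}.
\item\label{F2} Up to relabelling points of equal order, it has at most one nonhyperelliptic component, unless $\mu$ is even and $\nu$ is even or equal to $(1,1)$. In that case, called \emph{even type}, it has at most two \cite[Theorem 1.2]{Boissy}.
\end{enumerate}

Hyperelliptic components are well known to be unirational. Indeed, suppose that the marked points form $i$ orbits of the involution, of which $j$ are pairs. Such pointed curves have $2g-1+j$ moduli, and \ref{F1} forces $i=2$. Placing the orbits over $0$ and $\infty$ gives the curves $y^2=f(x)$, where $f$ is a form of degree $2g+2$ and each extreme coefficient of $f$ is either zero or the square of a parameter. From now on we consider only the other components.

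\subsection*{AI statement} This paper was written by an AI system.

\section{The Genus One Result}

The next statement takes care of the zeroes for $g\ge3$. The rationality of the moduli spaces behind it is known from the theses of Belorousski and Krug quoted in \cite{CR}. We need actual families, and construct them directly.

\begin{theorem}\label{genusone}
Let $\Lambda$ be a free abelian group with a surjection $\deg:\Lambda\to\ZZ$, and let $\rho\in\Lambda$ be a primitive element of degree $0$. Suppose that $k=1$ and $\operatorname{rk}\Lambda\le 11$, or that $k=2$ and $\operatorname{rk}\Lambda\le 7$. Consider the pairs $(E,\phi)$, where $E$ is a smooth curve of genus one and $\phi:\Lambda\to\Pic(E)$ is a degree-preserving homomorphism such that $\phi(\rho)$ has order $k$.

There is a family of such pairs over an irreducible rational variety in which every pair occurs. For each $\lambda\in\Lambda\setminus\ZZ\rho$, its general member has $\phi(\lambda)\ne 0$.
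\end{theorem}

\begin{proof}
After adding a free summand we may assume that the rank is $11$, respectively $7$. Write $\Lambda=\ZZ\rho\oplus\Lambda'$. The group $\mathrm{GL}(\Lambda')$ is transitive on surjections $\Lambda'\to\ZZ$, so $\Lambda'$ has a basis of degrees $(3,1^9)$, respectively $(2,1^5)$. A class of degree one on $E$ is the same as a point.

For $k=1$, a pair is therefore a curve $E$ with a class of degree $3$ and nine points. We take the family of smooth plane cubics with nine points. Its base is birational to $(\PP^2)^9$.

For $k=2$, a pair is a curve $E$ with a class $M$ of degree $2$, a class $\tau$ of order $2$ and five points. Now $\tau$ is the difference of two ramification points of $|M|$. Hence $E$ has an equation
$$a(x)=b(x)z^2\quad\text{in }\PP^1\times\PP^1,$$
with $a,b$ quadratic, $M=\Ocal_E(1,0)$ and $\tau=\Ocal_E(1,-1)$. These equations form a linear system of dimension $5$. We take the family of its smooth members with five points. Its base is birational to $(\PP^1\times\PP^1)^5$.

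Finally, if $\lambda\notin\ZZ\rho$ has degree $0$, then $\phi(\lambda)$ involves one of the nine, respectively five, points, and this point moves freely on $E$.
\end{proof}

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$5$, $4$ and $3$}{5, 4 and 3}}

Throughout this section $3\le g\le 5$ and $2\le s\le 7-g$. A curve on a surface and its equation are denoted by the same letter, and a dot denotes the intersection cycle of two curves without common components.

We start from a smooth curve $E$ of genus one, a class $L\in\Pic^g(E)$, and distinct points $p_1,\dots,p_n,t\in E$, where $t$ is omitted if $g=5$. We put $T=(s-2)t$, read as $0$ if $g=5$, and require
\begin{equation}\label{relation}
P\sim 2L+T\quad\text{on }E.
\end{equation}
If $\mu$ is even, then so is $s$, and we let $k\in\{1,2\}$ be the order of $P/2-L-T/2$. Otherwise we set $k=1$.

Apply Theorem \ref{genusone} to the free abelian group on the symbols $L,p_i,t$, with $\rho$ the primitive vector proportional to $P-2L-T$. Since $|\mu|\le g+5$, the rank is at most $11$, and at most $6$ if $\mu$ is even. For each $k$ we obtain an irreducible rational variety $\Ycal^k$ carrying a family in which all these data occur.

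Next we embed $E$ in a surface $S$.
\begin{itemize}
\item If $g=5$, choose a net in $|L|$ that maps $E$ birationally onto a nodal plane quintic. Let $S$ be the blow-up of the plane at the five nodes.
\item If $g=4$, embed $E$ in $\PP^3$ by $|L|$, and choose a smooth quadric $S\supset E$.
\item If $g=3$, embed $E$ in $S=\PP^2$ by $|L|$.
\end{itemize}
Let $H$ be the pullback to $S$ of the hyperplane class, so that $H|_E=L$. By a \emph{conic on $S$} we mean a smooth curve $R\in|-K_S-H|$. For $g=5$ there is exactly one, the strict transform of the conic through the nodes, no three of which are collinear by B\'ezout's theorem. It is disjoint from $E$, and it is a line on the quartic del Pezzo surface $S$.

In all three cases $H^1(S,\pm H)=0$, and $H^0(S,H)$ surjects onto $H^0(R,H)\cong H^0(\PP^1,\Ocal(2))$. Adjunction on $E$ gives
\begin{equation}\label{adjunction}
(E-R)|_E\sim L.
\end{equation}

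\begin{definition}
The incidence variety $\Xcal^k=\Xcal_g^k(\mu,\nu)$ parametrises a point of $\Ycal^k$, a surface $S$ as above, a conic $R$ on $S$ through $t$, points $q_1,\dots,q_r\in R\setminus\{t\}$, and a curve $C\in|E+H|$, such that
\begin{equation}\label{incidence}
E\cdot R=T+D,\qquad C\cdot E=P+D,\qquad C\cdot R=N+D
\end{equation}
for an effective cycle $D$. If $g=5$, then $D=0$, and $t$ is an arbitrary point of $R$, included in the data. Let $\Ucal^k\subset\Xcal^k$ be the open subset where $C$ is smooth and the points $p_i,q_j$ are distinct.
\end{definition}

\begin{lemma}\label{open}
Sending a point of $\Ucal^k$ to $[C,(p_i),(q_j)]$ defines a morphism $\Ucal^k\to\PP\Omega_g(\mu,\nu)$. Its image is open and consists of nonhyperelliptic curves.
\end{lemma}

\begin{proof}
By adjunction and \eqref{incidence}, we have $K_C\sim(E-R)|_C=P-N$. The curve $C$ is a plane quartic, a curve of type $(3,3)$ on a quadric, or a quadric section of a quartic del Pezzo surface. So it is nonhyperelliptic of genus $g$. The system $|H|$ cuts out $|K_C|$ if $g\le4$, and $|K_C-N|$ if $g=5$.

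Let $(C',P',N')$ be a point of the stratum close to $(C,P,N)$ in the classical topology. We recover the rest of the data, each item close to the original one.

If $g=5$, the plane image of $C$ is a sextic with five nodes or cusps. The system $|K_{C'}-N'|$ maps $C'$ to a nearby sextic of the same geometric genus. By semicontinuity of the $\delta$-invariant, it has one node or cusp near each of the five. Blowing them up gives $S'\supset C'$ and its conic $R'$. We have $C'\cdot R'\in|N'|=\{N'\}$.

If $g\le 4$, let $S'$ be the plane or quadric containing the canonical model of $C'$. The scheme $N\subset R$ imposes independent conditions on $|R|$, because $s\le R^2+1$. So there is a conic $R'\supset N'$ on $S'$ close to $R$.

In either case write $C'\cdot R'=N'+D'$. Then $P'+D'\sim(C'-H)|_{C'}$ by adjunction. Since $H^0(-H)=H^1(-H)=0$, this divisor is cut out by a unique $E'\in|C'-H|$. The curve $E'$ is close to $E$, hence smooth of genus one, with nodal plane image if $g=5$. Both $E'$ and $R'$ contain the scheme $D'$, so $E'\cdot R'=T'+D'$ with $T'$ effective of degree $s-2$. Relation \eqref{relation} follows from \eqref{adjunction}. For $s=3$ we take $t'=T'$. For $s=2$ we take $t'$ near $t$, on $E'\cap R'$ if $g\le 4$ and on $R'$ if $g=5$.

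For $s=4$, and so $g=3$, we must still choose $R'$ so that $T'$ is a double point. We describe how $T$ depends on $R$, by a computation that applies equally to the primed data. Write $N=R\cap Q$ with $Q$ of degree two, and let $w$ be the line with $w\cdot R=T$. The forms $wC$ and $QE$ cut out the same divisor on $R$. After scaling, there is thus a cubic $F$ with
\begin{equation}\label{determinant}
wC=RF-QE.
\end{equation}
Replacing $(R,E)$ by $(R+\lambda Q,E+\lambda F)$ preserves this identity, and also the ratio $E/R$ on $C$. Hence $T=w\cdot R$, with the same line $w$, for every smooth conic $R$ in the pencil through $N$. At the original point, $w$ meets $R$ only at $t$ and so misses $N$. The pencil therefore cuts out a base point free $\mathfrak g^1_2$ on $w$. Exactly two of its members meet $w$ in a double point, and $R$ is one of them. These two members deform with the pencil and the line, which gives the required $R'$.

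The order $k$ is locally constant, so the new data define a point of $\Ucal^k$.
\end{proof}

\begin{lemma}\label{rational}
The variety $\Xcal^k$ is irreducible and rational.
\end{lemma}

\begin{proof}
Over $\Ycal^k$, the surface $S$ varies in an open subset of a Grassmann bundle. Then $R$ (or $t$, if $g=5$) varies in an open subset of a projective bundle. Fix these data, and with them $D$. The auxiliary choices below can be made Zariski locally on the base.

By \eqref{relation} and \eqref{adjunction}, we have $(E+H)|_E\sim 2L+T+D\sim P+D$. As $H^1(S,H)=0$, some section $C_0$ of $E+H$ cuts out $P+D$ on $E$. The curves with this property are
$$C=C_0+EG,\qquad G\in H^0(S,H).$$
Choose a coordinate $x$ on $R$ with $t=\infty$, and identify $H^0(R,H)$ with the polynomials of degree at most $2$. The section $C_0$ vanishes on the subscheme $D$ of $E\cap R$. Since $t\notin P$, it vanishes on no larger subscheme of $E\cap R$. So $\varphi=(C_0/E)|_R$ is a polynomial of degree at most $s$, with equality if $s\ge 3$. The last condition in \eqref{incidence} now reads
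$$\varphi+G|_R=\gamma\prod_{j=1}^r(x-q_j)^{\nu_j},\qquad \gamma\in\CC^*.$$
Here $G|_R$ is an arbitrary polynomial of degree at most $2$. Thus $(\gamma,q_1,\dots,q_r)$ is unconstrained for $s=2$. For $s=3$ only $\gamma$ is prescribed, and for $s=4$ only $\gamma$ and $\sum\nu_jq_j$ are prescribed. In each case the solutions $(\gamma,(q_j),G)$ form a nonempty open subset of an affine space of constant dimension.
\end{proof}

\begin{lemma}\label{smooth}
The open subset $\Ucal^k$ is nonempty.
\end{lemma}

\begin{proof}
At a general point of $\Xcal^k$ the $q_j$ are distinct, by the last proof, and $R$ misses $P$. By irreducibility it is enough to find one point of $\Xcal^k$ with $C$ smooth. We look for it over a general point of $\Ycal^k$, with all $q_j$ equal to one point $q$. We use Bertini's theorem in this form: if two linearly equivalent curves have no common component and no common singular point, then the general member of their pencil is smooth.

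\medskip
\textbf{(a)} \textit{Case of $g=4$ or $s=2$.} Choose $R$ and $q$ general, and any $C$ satisfying \eqref{incidence}. If $g=4$, put $G=R$. Otherwise let $G\in|H|$ be the tangent line to $R$ at $q$. The general member of the pencil spanned by $C$ and $E+G$ again satisfies \eqref{incidence}, and $E+G$ is singular only along $E\cap G$.

If $g=4$, then $C$ contains neither $E$ nor $G$. Moreover $D$ is reduced and $G$ misses $P$, so $C\cdot E$ has multiplicity at most one along $E\cap G$. If $g\ne4$, then $G$ meets $E$ but misses $P+D=C\cdot E$. In both cases Bertini's theorem applies.

\medskip
\textbf{(b)} \textit{Case of $g=3$ and $s\in\{3,4\}$.} We construct $C$ from \eqref{determinant}. Let $w$ be a general line through $t$ if $s=3$, and the tangent line to $E$ at $t$ if $s=4$. Write $w\cdot E=T+\xbf$. Then $P+\xbf\sim 3L$ is the base scheme of a pencil of cubics. We claim that this pencil has an integral member $F$ with
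$$t\notin F\quad\text{and}\quad F\cdot w=(s-2)t_1+\xbf\quad\text{for some point }t_1.$$
For $s=3$, a general member will do. For $s=4$ we have $\xbf\sim L-2t$, while $\rho$ involves each of $L$, $t$ and the $p_i$. By the last assertion of Theorem \ref{genusone}, we get that $\xbf\ne t$ and that no subdivisor of $P+\xbf$ lies in $|L|$. So no member of the pencil contains a line. Besides $\xbf$, the pencil cuts out on $w$ a base point free $\mathfrak g^1_2$ ramified at $t$. We take for $t_1$ its other ramification point, and the claim follows.

Let $q\in\PP^2$ be general, and let $u$ and $v$ be the lines joining $q$ to $t$ and to $t_1$. Put
$$Q=u^{4-s}v^{s-2},\qquad R_\lambda=u^2+\lambda vw\quad(\lambda\neq0).$$
The forms $u^2F$ and $QE$ cut out the same divisor on $w$. After scaling $F$, we have $u^2F-QE=wC_0$ for a quartic $C_0$. Then $C_\lambda=C_0+\lambda vF$ satisfies $wC_\lambda=R_\lambda F-QE$. The lines $u,v,w$ cut out $q+t$, $2q$, $2t$ on $R_\lambda$. Restricting the identity to $E$ and to $R_\lambda$ therefore gives \eqref{incidence} with $N=sq$.

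It remains to apply Bertini's theorem to $C_0$ and $vF$. Restricting to $v$ gives
$$C_0\cdot v=2q+(F\cdot v-t_1).$$
The divisor in brackets is reduced, since $v$ is a general line through a point of an integral cubic. So $C_0$ is not singular at any point of $v\cap F$. Suppose that $C_0$ and $F$ are both singular at a point off $v$. This point is not on $u$, a general line through $t\notin F$, so $Q$ does not vanish there. Then $QE=u^2F-wC_0$ makes $E$ singular, a contradiction. Finally, $C_0$ is not divisible by $v$, by the displayed formula, nor by $F$, since $F\nmid QE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g\ge 3$]
By the three lemmas, the image of $\Ucal^k$ is a dense open subset of a nonhyperelliptic component, which is therefore unirational. By \ref{F2}, it remains to show in even type that $k=1$ and $k=2$ give different components, even after relabelling. For this it suffices to recover $k$ from $(C,P,N)$.

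Let $s=2$. The sheaves $\Ocal_S(K_S)$ and $\Ocal_S(-R)$ have no $H^0$ and no $H^1$. So $H^0(S,E-R)$ restricts isomorphically onto both $H^0(C,K_C)$ and $H^0(E,L)$. The divisor $P/2$ defines the same subscheme of $S$ whether it is taken on $C$ or on $E$. Hence
$$h^0(C,K_C-P/2)=h^0(E,L-P/2),$$
which is $1$ for $k=1$ and $0$ for $k=2$.

Let $s=4$, so that $\nu$ is even. In the proof of Lemma \ref{open} we saw that $w$ depends only on $(C,P,N)$, and that $R$ is one of the two members of the pencil through $N$ which meet $w$ in a double point. The other is twice the line spanned by $N/2$. Thus $R$ is determined, and with it $E$, $t$ and $k$.
\end{proof}

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$2$}{2}}

For a tuple $\mbf=(m_1,\dots,m_\ell)$ of nonnegative integers with even sum, we write
$$U=c\prod_{i=1}^\ell(x-a_i)^{m_i},\qquad c\in\CC^*,\ a_i\in\CC.$$

\begin{definition}
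Let $\Vcal_b(\mbf)$ be the variety of tuples $(c,(a_i),B,z)$, where $B$ is a monic polynomial of degree $b$ prime to $U$, and $z$ is a square root of $U$ in $\CC[x]/(B)$. If $|\mbf|=2b+6$, let $\Xcal_2(\mbf)$ be the variety of tuples $(c,(a_i),B,A)$, with $B$ as before and $A$ a polynomial of degree at most $b+3$, such that
\begin{equation}\label{norm}
A^2-B^2f=U
\end{equation}
for a squarefree polynomial $f$ of degree $6$.
\end{definition}

Since $z$ is a unit, $\Vcal_b(\mbf)$ is \'etale over the space of all $(c,(a_i),B)$. So it has pure dimension $\ell+1+b$, and each of its components dominates that space.

\begin{lemma}\label{hensel}
If $b\le 4$, then $\Xcal_2(\mbf)$ is isomorphic to an open subset of $\Vcal_b(\mbf)\times\mathbb A^{4-b}$. If $b=5$ and $m_1=2$, it is isomorphic to an open subset of $\Vcal_5(m_2,\dots,m_\ell)$. In both cases all its components have dimension $\ell+5$.
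\end{lemma}

\begin{proof}
By Hensel's lemma, a square root of $U$ modulo $B$ lifts to a unique square root $A_0$ modulo $B^2$ with $\deg A_0<2b$. If $b\le 4$, then $2b-1\le b+3$. The lifts of degree at most $b+3$ are then $A=A_0+B^2G$, with $G$ arbitrary of degree at most $3-b$.

Let $b=5$ and $m_1=2$, and write $U=(x-a_1)^2U_1$. A square root of $U$ modulo $B^2$ is the remainder $A$ of $(x-a_1)A_1$, where $A_1$ is a square root of $U_1$ modulo $B^2$ with $\deg A_1\le 9$. The condition $\deg A\le 8$ has the form $\beta-\alpha a_1=0$. Here $\alpha,\beta$ are functions on $\Vcal_5(m_2,\dots,m_\ell)$, and $\alpha$ is the coefficient of $x^9$ in $A_1$. If $\alpha=0$, then $A=(x-a_1)A_1$, and \eqref{norm} shows that $(x-a_1)^2$ divides $f$. So on $\Xcal_2(\mbf)$ we have $\alpha\ne0$ and $a_1=\beta/\alpha$.
\end{proof}

\begin{lemma}\label{dominance}
Let $\mbf=(\mu_1,\dots,\mu_n,\nu_1,\dots,\nu_r)$. Suppose that $s\le 6$, or that $s=7$ and some $m_i$ equals $2$. Then each nonhyperelliptic component $\Zcal$ of $\PP\Omega_2(\mu,\nu)$ is dominated by a component of $\Xcal_2(\mbf')$, for some $\mbf'$ with $m_i'\le m_i$ and $m_i'\equiv m_i \pmod 2$ for all $i$.
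\end{lemma}

\begin{proof}
Take a general point of $\Zcal$ and a general equation $y^2=f(x)$ of its curve. The coordinates $x,y$ depend on four parameters. By \ref{F1}, these choices sweep out an irreducible variety $\widetilde\Zcal$ of dimension $\ell+5$ dominating $\Zcal$.

Let $\iota$ be the hyperelliptic involution, and denote the points $p_1,\dots,p_n,\iota q_1,\dots,\iota q_r$ by $\xi_i=(a_i,y_i)$. Then
$$\sum m_i\xi_i=(P-N)+(N+\iota N)\sim(s+1)K_C.$$
Subtract fibres of $x$ from this divisor for as long as it stays effective. We are left with $\Delta=\sum m_i'\xi_i$, and we shrink $\widetilde\Zcal$ so that $\mbf'$ is constant. If $\Delta=0$, then $P-N$ is pulled back from $\PP^1$ and the differential is anti-invariant. So $\Delta\neq0$.

Write $\Delta\sim(b+3)K_C$. Then $\Delta$ is cut out by a section $A+By$, with $A$ and $B$ binary forms of degrees $b+3$ and $b$. Since $\Delta$ contains no fibre, $B$ is nonzero and prime to $A$. We normalise $B$ to be monic. The norm of $A+By$ is $A^2-B^2f$, so we obtain \eqref{norm} for $\mbf'$. This defines a map $\widetilde\Zcal\dashrightarrow\Xcal_2(\mbf')$. Its fibres are finite, since the image point determines $f$ and the $a_i$. Either $\mbf'=\mbf$ and $b=s-2$, or $b\le s-3\le 4$. So Lemma \ref{hensel} applies, and $\widetilde\Zcal$ dominates a component of $\Xcal_2(\mbf')$.

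Suppose that $\mbf'\ne\mbf$, so that $b\le4$. By Lemma \ref{hensel}, the $a_i$ are distinct at a general point of this component. Each subtracted fibre thus has the form $2\xi_i$ with $f(a_i)=0$, and $m_i'\equiv m_i\pmod 2$. For such an index $m_i'\ne0$, since otherwise $a_i$ would vary independently of $f$.

In all cases, then, every $m_i'$ is positive. So $y_i=-A(a_i)/B(a_i)$ for all $i$, and $\widetilde\Zcal$ is birational to the component.
\end{proof}

\begin{lemma}\label{roots}
Let $e$ be the number of odd entries of $\mbf$. If $b\le 3$ or $e\le 8$, then all components of $\Vcal_b(\mbf)$ are unirational.
\end{lemma}

\begin{proof}
Divide $z$ by $\prod(x-a_i)^{\lfloor m_i/2\rfloor}$. The $a_i$ with $m_i$ even become free parameters, so we may assume that $\mbf=(1^e)$. Note that $e$ is even. At a general point of any component, $B$ has distinct roots $t_1,\dots,t_b$.

\medskip
\textbf{(a)} \textit{Case of $e=0$.} The components are parametrised by triples $(\gamma,B_+,B_-)$, where $c=\gamma^2$, $B=B_+B_-$ and $z\equiv\pm\gamma$ modulo $B_\pm$.

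\medskip
\textbf{(b)} \textit{Case of $e>0$ and $b\le 3$.} Let $b=3$, and identify $\CC[x]/(B)$ with $\CC^3$ by evaluating at the $t_j$. By Lagrange interpolation, the square of $\zeta\in\CC^3$ is the class of a polynomial of degree at most one exactly when
$$\sum_{j=1}^3\frac{\zeta_j^2}{B'(t_j)}=0.$$
This is the cone over a smooth conic with the rational point $(1,1,1)$. So the tuples consisting of $t_1,t_2,t_3$ and $e$ solutions $\zeta^{(1)},\dots,\zeta^{(e)}$ form a rational variety. We map it to $\Vcal_3(1^e)$ by taking $z=\prod\zeta^{(i)}$ and letting $U$ be the product of the $e$ linear polynomials.

The map is dominant. Indeed, given $z$, choose any square roots $\zeta^{(i)}$ of $x-a_i$ for $i\ge2$. Then $z/\prod_{i\ge2}\zeta^{(i)}$ is a square root of $c(x-a_1)$. For $b<3$, forget the superfluous $t_j$.

\medskip
\textbf{(c)} \textit{Case of $0<e\le 8$ and $b\ge4$.} A general pair $(B,z)$ is the same as a general effective divisor $\sum_j(t_j,z(t_j))$ of degree $b$ on the curve $z^2=U(x)$. This curve has genus at most $3$ and carries the point $o=(a_1,0)$. By Riemann--Roch, each divisor of degree $b$ is equivalent to $\Delta+(b-3)o$ with $\Delta$ effective of degree $3$. The systems $|\Delta+(b-3)o|$ form a projective bundle over a dense open subset of $\Vcal_3(1^e)$. This bundle dominates $\Vcal_b(1^e)$, and it is unirational by \textbf{(b)}.
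\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g=2$]
Let $\mbf'$ be as in Lemma \ref{dominance}. It has $e$ odd entries, and $b\le s-2$. The hypotheses of the theorem give $b\le 3$ or $e\le 8$. If $b=5$, then $\mbf'=\mbf$ has an entry $2$, which we may list first. By Lemmas \ref{hensel} and \ref{roots}, all components of $\Xcal_2(\mbf')$ are unirational, and hence so is $\Zcal$.
\end{proof}

\end{document}
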